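# DIAGNOSIS OF STRANGENESS SATURATION FOR ANY FIREBALL SIZE AND HISTORY

Claude

*Autonomous unpublished manuscript*

**Abstract.** Strange baryon yields from a quark-gluon plasma are usually computed either from a rate equation for the occupancy $\gamma_s$, which requires a large volume, or from the canonical ensemble, which requires chemical equilibrium. We derive bounds that require neither, starting from the pair master equation with arbitrary time-dependent rates. The rate equation overestimates the mean by less than half a pair. Each further strange quark in a hadron sees a pair number reduced by at most $2\Gamma^2/(1+3\Gamma^2)$, where $\Gamma$ is the peak occupancy. The scaled variance of the pair number is at least $(1+\Gamma^2)/(1+3\Gamma^2)$. Each constant is the best possible. If the mean never decreases, canonical equilibrium gives the strongest possible suppression of $\Xi$ and $\Omega$ at a given mean, for every system size.

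PACS numbers: 12.38.Mh, 25.75.Dw, 25.75.Gz, 05.40.-a

## 1. Introduction

The abundance of strange quarks has long served as a signature of the quark-gluon plasma (QGP) [1]. Rafelski and Letessier [2] reduced its evolution in an expanding volume to

$$2\tau_s\left(\dot\gamma_s+\gamma_s\frac{\dot N_\infty}{N_\infty}\right)=1-\gamma_s^2 ,\tag{1}$$

where $N_\infty$ is the equilibrium number of $s\bar s$ pairs and $\tau_s$ is the relaxation time. Integrating Eq. (1) numerically for one family of cooling laws, they found oversaturation, $\gamma_s>1$. Giving a hadron with $k$ strange quarks the weight $\gamma_s^k$, they predicted that hyperons dominate the baryon yield at RHIC. Both steps assume that there are many pairs. Here we replace both by bounds valid for any number of pairs and any expansion history.

Later kinetic studies refined the rates and the expansion [3,4], still for averages in a large volume. Small systems are usually treated in canonical equilibrium [5,6]. Most recently, Castorina and Satz [7] described LHC data with equilibrated quark clusters holding roughly one to eight strange pairs. We recall their rule for hadron yields in section 2.

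The master equation joining the two regimes is due to Ko et al. [8]. Jeon et al. [9] proposed its second factorial moment as a probe of equilibration, using perturbative and numerical solutions at constant rates. Sochorová et al. [10] followed higher moments numerically in a cooling fireball. In section 3 we show that, for all rates, its mean differs from that given by Eq. (1) by less than half a pair.

Section 4 contains our main result, Eq. (21). It bounds all multi-strange yields and the variance using a single property of the history, its peak occupancy. In section 5 we show that, in the absence of net annihilation, the canonical $\Xi$ and $\Omega$ yields are exact lower bounds, Eq. (29). Section 6 gives the consequences for observables.

We make three assumptions:

- as in Eq. (1), strange quarks obey Boltzmann statistics and are in kinetic equilibrium with a bath that sets the rates;
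- as in Refs. [7,8], each cell of matter is well mixed and has zero net strangeness;
- the initial pairs are produced independently, so that their number is Poisson distributed, possibly with mean zero.

We use a theorem of Liggett and Vandenberg-Rodes [11] on the zeros of generating functions, and the classical maximum principle technique [12]. Two limiting values of our variance bound are also known: $1/2$ for a large canonical system [13] and $1/3$ for pure quadratic loss in a large system [14]. To our knowledge, the bounds for arbitrary size and history are new.

## 2. Fermi Model with a Finite Number of Strange Pairs

Let $P_n$ be the probability of finding $n$ pairs in a cell. We define

$$g(x)=\sum_nP_nx^n,\qquad F_k=g^{(k)}(1)=\langle n(n-1)\cdots(n-k+1)\rangle ,$$

and write $\nu=F_1$ for the mean and $\omega=\mathrm{Var}(n)/\nu$ for the scaled variance.

Following Ref. [7], we take the yield of a hadron with $k$ strange quarks and no strange antiquark to be proportional to $F_k$. This rule is needed only to translate our inequalities into hadron yields. The Fermi model of Ref. [2] amounts to setting $F_k=N^k$, with $N=\gamma_sN_\infty$. Canonical equilibrium gives instead

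$$\hat g(x)=\frac{I_0(2\zeta\sqrt x)}{I_0(2\zeta)},\qquad \hat F_k=\zeta^k\frac{I_k(2\zeta)}{I_0(2\zeta)},\tag{2}$$

where $I_k$ are modified Bessel functions and $\zeta=N_\infty$.

For a general distribution we introduce

$$r_k=\frac{F_k}{F_{k-1}},\qquad d_k=r_k-r_{k+1}.\tag{3}$$

Thus $r_k$ is the effective number of pairs available to the $k$-th strange quark. The ratios $\Lambda/p$, $\Xi/\Lambda$ and $\Omega/\Xi$ are proportional to $r_1$, $r_2$ and $r_3$. Note that $r_1=\nu$ and $d_1=1-\omega$.

## 3. Dynamics of Strangeness in an Expanding Cell

Pairs are created at the rate $G(t)$ and annihilate at the rate $L(t)n^2$ [8]:

$$\dot P_n=G\,(P_{n-1}-P_n)+L\left[(n+1)^2P_{n+1}-n^2P_n\right].\tag{4}$$

Here $G$ and $L$ are any positive continuous functions on $0\le t\le t_f$, and $g(x,0)=e^{\nu_0(x-1)}$. We put

$$N_\infty=\sqrt{G/L},\qquad 2\tau_s=1/\sqrt{GL}.$$

Eq. (1) then reads

$$\dot N=G-LN^2,\qquad N(0)=\nu_0 .\tag{5}$$

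Neither entropy conservation nor gluon chemical equilibrium is required. Without the latter, $N_\infty$ is the pair number in balance with the actual bath, and $\gamma_s$ is measured relative to it.

The pair number never exceeds its initial value plus the number of creation events, and this sum is a Poisson variable. Hence $g$ is entire in $x$ and can be differentiated term by term. Since $P_0>0$, $g$ is positive on $[0,1]$. With a prime denoting $\partial_x$, the functions

$$h=\frac{g'}{g},\qquad Q=\frac{(xg')'}{g}=xh^2+h+xh'$$

are therefore smooth on this closed interval. Eq. (4) becomes

$$\partial_t\ln g=(1-x)(LQ-G),\qquad \partial_th=G+L\,[(1-x)Q]' .\tag{6}$$

We need the following results of Ref. [11] (Theorem 1.1 and section 3). A generating function is a locally uniform limit of polynomials with real zeros if and only if it describes a sum of independent Bernoulli variables and a Poisson variable. This class is closed under weak limits. It is preserved by a birth-death process with constant birth rate and death rate of the form $\delta_1n+\delta_2n^2$.

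Approximating $G$ and $L$ by step functions, we conclude that at all times

$$g(x)=e^{a(x-1)}\prod_i[1+p_i(x-1)],\qquad a\ge0,\quad 0\le p_i<1 .\tag{7}$$

Then $h=a+\sum_ip_i/[1+p_i(x-1)]$, so that on $[0,1]$

$$h\ge\nu,\qquad h'\le0,\qquad h''\ge0 .\tag{8}$$

Let $s_j=\sum_ip_i^j$. We have $h'(1)=-s_2$ and $h''(1)=2s_3$, and thus $F_2=\nu^2-s_2$ and $F_3=\nu^3-3\nu s_2+2s_3$. It follows that

$$d_1=s_2/\nu,\qquad r_2(d_1-d_2)=2\,(s_3/\nu-d_1^2).$$

The last expression is nonnegative, because $s_2^2\le\nu s_3$ by the Cauchy–Schwarz inequality. It is at most $2d_1(1-d_1)\le1/2$, because $s_3\le s_2$. By Rolle's theorem $g^{(k-1)}/F_{k-1}$ belongs to the same class as $g$, and its ratios (3) are $r_k,r_{k+1},\dots$. Hence for all $k\ge1$

$$d_k\ge0,\qquad 0\le d_k-d_{k+1}\le\frac1{2r_{k+1}} .\tag{9}$$

Evaluating the equation for $h$ and its derivative at $x=1$, we find

$$\dot\nu=G-LQ(1)=G-L(\nu^2+\omega\nu),\tag{10}$$

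$$\dot d_1=-\frac G\nu d_1+L\nu(2-3d_1)+L\left[\frac{4s_3}\nu-3d_1-d_1^2\right].\tag{11}$$

The error $D=N-\nu$ of the rate equation therefore obeys

$$\dot D=L\,[\omega\nu-D(2\nu+D)],\qquad D(0)=0 .\tag{12}$$

The source $\omega\nu$ is nonnegative, so $D\ge0$. Since $\omega\le1$, the bracket is at most $-1/4$ at $D=1/2$, so this value is never reached. We obtain

$$\boxed{\,N-\tfrac12<\nu\le N\,}\tag{13}$$

The equations for higher moments do not close. We control them by working on the whole interval $0\le x\le1$, using the following comparison principle. Let $u$, $u'$, $u''$ and $\partial_tu$ be continuous, with $u(x,0)\ge0$ and

$$\partial_tu\ge Lx(1-x)u''+c_1u'+c_0u+\int_0^1K(x,y,t)\,u(y,t)\,dy .\tag{14}$$

Suppose that $K\ge0$, that $c_0+\int K\,dy<C$ for some constant $C$, and that $c_1(0,t)\ge0\ge c_1(1,t)$. Then $u\ge0$ at all times.

To see this, note that $v=u+\epsilon e^{Ct}$ starts positive and satisfies Eq. (14) strictly. At a first zero of $v$ we would have $\partial_tv\le0$. If this zero is interior, then $v'=0$ and $v''\ge0$. If it is at an end point, the second-derivative term vanishes and $c_1v'\ge0$. In both cases the right side is nonnegative, a contradiction. Letting $\epsilon\to0$ proves the claim.

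## 4. Peak Occupancy and Multi-Strange Suppression

Let $\Gamma$ be any number such that $\nu(t)\le\Gamma N_\infty(t)$ throughout the evolution. By Eq. (13), the maximum of the solution $\gamma_s(t)$ of Eq. (1) is such a number. We define

$$\alpha_\Gamma=\frac{2\Gamma^2}{1+3\Gamma^2},\qquad\text{so that}\quad \alpha_\Gamma=\Gamma^2(2-3\alpha_\Gamma).\tag{15}$$

Our aim is to show that $d_1\le\alpha_\Gamma$.

We begin with $\Gamma\ge1$, for which $\alpha=\alpha_\Gamma$ lies in $[1/2,2/3)$. Consider

$$U=xh'+\alpha h,\qquad U(1)=\nu(\alpha-d_1).$$

From Eq. (6),

$$\partial_tU=\alpha G+L\left\{x(1-x)Q''+[\alpha-(2+\alpha)x]Q'-\alpha Q\right\}.$$

We insert $Q=xh^2+(1-\alpha)h+U$ and use $xh'=U-\alpha h$ and $xh''=U'-(1+\alpha)h'$. This gives

$$\partial_tU=L\left[x(1-x)U''+a_1U'+a_0U\right]+\alpha G-L\,b\,h^2-L(1-\alpha)h',\tag{16}$$

where

$$\begin{aligned}
a_1&=1-3x+2x(1-x)h,\\
a_0&=-1+2x(1-x)h'+2h\,[1-\alpha-(3-\alpha)x],\\
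b&=2(1-\alpha)^2x-\alpha(2\alpha-1).
\end{aligned}$$

The last term of Eq. (16) is nonnegative by Eq. (8).

To bound the term containing $b$, we compare the straight line $b(x)$ with the convex function $(2-3\alpha)x^{2\alpha}$. They agree at $x=1$. There the slope of $b$ exceeds that of the convex function by

$$2(1-\alpha)^2-2\alpha(2-3\alpha)=2(1-2\alpha)^2\ge0 .$$

Hence $b\le(2-3\alpha)x^{2\alpha}$ on $[0,1]$. Moreover, $(x^\alpha h)'=x^{\alpha-1}U$ implies

$$x^{2\alpha}h^2=\nu^2-(\nu+x^\alpha h)\int_x^1y^{\alpha-1}U\,dy .$$

Combining these two facts,

$$\alpha G-Lbh^2\ge\left[\alpha G-L(2-3\alpha)\nu^2\right]+L(2-3\alpha)(\nu+x^\alpha h)\int_x^1y^{\alpha-1}U\,dy .\tag{17}$$

The square bracket is nonnegative by Eq. (15), since $L\nu^2\le\Gamma^2G$. The kernel is nonnegative and has a bounded integral. Also $a_1(0)=1$, $a_1(1)=-2$ and $U(x,0)=\alpha\nu_0\ge0$. The comparison principle yields

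$$U\ge0,\qquad\text{and in particular}\quad d_1\le\alpha_\Gamma .\tag{18}$$

We turn to $\Gamma<1$, where the convexity argument fails. The result just obtained still applies with $\Gamma$ replaced by 1, so $U=xh'+h/2\ge0$ and $d_1\le1/2$. We differentiate Eq. (16) at $\alpha=1/2$ and put $W=U'$. For this value of $\alpha$,

$$(bh^2)'=hU,\qquad a_0'=2(1-x)W-6xh'-5h .$$

Therefore

$$\begin{aligned}
\frac{\partial_tW}{L}={}&x(1-x)W''+(a_1+1-2x)W'+[a_1'+a_0+2(1-x)U]\,W\\
&-3U(2U+h)-\tfrac12h'' .
\end{aligned}\tag{19}$$

The second line is nonpositive, and $W$ vanishes initially. The coefficient of $W'$ equals $2$ at $x=0$ and $-3$ at $x=1$. The comparison principle, applied to $-W$, gives $W\le0$.

At $x=1$ this says that $4s_3\le3s_2$, so the square bracket in Eq. (11) is nonpositive. Consequently

$$\dot d_1\le\frac G\nu\left[\Gamma^2(2-3d_1)-d_1\right]=\frac G\nu(1+3\Gamma^2)(\alpha_\Gamma-d_1).\tag{20}$$

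Now $d_1$ starts from zero; for $\nu_0=0$ this follows from $d_1\le\nu$. By Eq. (20) it cannot rise above $\alpha_\Gamma$.

Together with Eq. (9), this establishes our main result. For every cell size, every history and every $\Gamma>0$,

$$\boxed{\;\frac{2\Gamma^2}{1+3\Gamma^2}\ \ge\ d_1\ \ge\ d_2\ \ge\ \cdots\ \ge\ 0\;}\tag{21}$$

In particular, writing $y_+=\max(y,0)$,

$$\frac13<\frac{1+\Gamma^2}{1+3\Gamma^2}\le\omega\le1,\qquad \prod_{j=0}^{k-1}(\nu-j\alpha_\Gamma)_+\le F_k\le\nu^k .\tag{22}$$

It remains to show that the constants cannot be improved. Take

$$L=1,\qquad N(t)=\frac{\nu_0}{1+(1-\Gamma^{-2})\nu_0t},\qquad G=N^2/\Gamma^2 .$$

This solves Eq. (5) with $\gamma_s\equiv\Gamma$. In the variable $\sigma=\int N\,dt$ we have $N=\nu_0e^{-(1-\Gamma^{-2})\sigma}$. On any fixed range of $\sigma$, Eq. (13) gives $\nu/N=1+O(1/\nu_0)$. The square bracket in Eq. (11) is bounded, so Eqs. (11) and (12) become

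$$\frac{\mathrm d d_1}{\mathrm d\sigma}=2-(3+\Gamma^{-2})d_1+O(1/\nu_0),\qquad \frac{\mathrm dD}{\mathrm d\sigma}=1-d_1-2D+O(1/\nu_0).$$

Letting first $\nu_0\to\infty$ and then $\sigma\to\infty$, we find $d_1\to\alpha_\Gamma$ and $D\to(1-\alpha_\Gamma)/2$. By Eq. (9), every $d_k$ has the same limit as $d_1$. Thus the constant in Eq. (21) is optimal for each $\Gamma$ and each $k$. The limit $\Gamma\to0$ shows that the constant $1/2$ in Eq. (13) is optimal too.

## 5. Canonical Equilibrium as the Limit of Suppression

Eq. (21) is saturated in large cells. We now obtain a bound that is sharp at each value of $\nu$. It holds for histories without net annihilation, that is, with $\dot\nu\ge0$ at all times.

We introduce $M=xh$, $Y=Q'$, and

$$J=G-LQ=\dot\nu+L\int_x^1Y\,dy,\qquad B=g^2M'=\frac12\sum_{j,n}(j-n)^2P_jP_n\,x^{j+n-1}.$$

The series shows that $B$, $B'$ and $M'$ are nonnegative.

Eq. (6) gives $\partial_tQ=x\Phi''+(1+2M)\Phi'$, with $\Phi=-(1-x)J$. Differentiating once, and using $J'=-LY$,

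$$\begin{aligned}
\partial_tY={}&L\big\{x(1-x)Y''+[2-5x+2(1-x)M]\,Y'\\
&\quad+[2(1-x)M'-4-4M]\,Y\big\}+2M'J .
\end{aligned}\tag{23}$$

Since $\dot\nu\ge0$, this is of the form (14), with kernel $2LM'(x)$ for $y>x$. Initially $Y=\nu_0^2$. Hence $Y\ge0$, and so $J\ge0$.

Next we put $Z=g^2Y$. Eq. (23) becomes

$$\begin{aligned}
\partial_tZ={}&L\big\{x(1-x)Z''+[2-5x-2(1-x)M]\,Z'+[(4x-2)h-4]\,Z\big\}\\
&-2(1-x)JZ+2JB .
\end{aligned}\tag{24}$$

Differentiation gives an equation for $u=Z'$, in which the coefficient of $u'$ is $L[3-7x-2(1-x)M]$. Using $YB=(h+xh')Z$, the terms containing no derivative of $Z$ add up to

$$2LZ\,[h-(1-x)h'+(1-x)Y]+2J(Z+B')\ge0 .$$

Initially $Z=\nu_0^2g^2$ is nondecreasing in $x$. The comparison principle applies again, and we have

$$Y\ge0,\qquad (g^2Y)'\ge0 .\tag{25}$$

We now fix a time and compare $g$ with the canonical $\hat g$ of the same mean. That is, we choose $\zeta$ in Eq. (2) so that $\hat F_1=\nu$. Let $\Delta_k=F_k-\hat F_k$, $\hat h=\hat g'/\hat g$ and $w=g\hat g$. Since $(x\hat g')'=\zeta^2\hat g$,

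$$\big[x\,w\,(h-\hat h)\big]'=(Q-\zeta^2)\,w .\tag{26}$$

The bracket vanishes at both end points, and $Q$ is nondecreasing. Thus $Q-\zeta^2$ is first nonpositive and then nonnegative. It follows that

$$\Delta_2=Q(1)-\zeta^2\ge0,\qquad h\le\hat h,\qquad g\ge\hat g,$$

where the last inequality uses $g(1)=\hat g(1)=1$.

For the third moment we use $Y(1)=F_3+2F_2-\nu(F_2+\nu)$. This combination vanishes for $\hat g$, so

$$\Delta_3=Y(1)-(2-\nu)\Delta_2 .\tag{27}$$

This is nonnegative for $\nu\ge2$.

For $\nu<2$, define $\eta(x)=\int_0^xw\,dy\,/\,w(x)$. We integrate Eq. (26) over $[0,1]$, then integrate by parts, and use $wY\le g^2Y\le Y(1)$ from Eq. (25):

$$\Delta_2\,\eta(1)=\int_0^1[Q(1)-Q]\,w\,dx=\int_0^1Yw\,\eta\,dx\le Y(1)\int_0^1\eta\,dx .\tag{28}$$

The ratio $I_1/I_0$ is increasing, so $\nu\le h\le\hat h\le\nu/\sqrt x$. Hence $2\nu\le w'/w\le2\nu/\sqrt x$. The lower bound gives $\eta\le(1-e^{-2\nu x})/2\nu$, and thus $x/\eta\ge1+\nu x$. The upper bound then gives

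$$\frac{x\eta'}{\eta}=\frac x\eta-\frac{xw'}w\ge1+\nu x-2\nu\sqrt x\ge1-\nu .$$

Therefore $\eta(x)\le\eta(1)\,x^{1-\nu}$. Eq. (28) now yields $(2-\nu)\Delta_2\le Y(1)$, and $\Delta_3\ge0$ by Eq. (27).

We have shown that, for every history with $\dot\nu\ge0$,

$$\boxed{\;\zeta^k\frac{I_k(2\zeta)}{I_0(2\zeta)}\le F_k\le\nu^k\quad(k=2,3),\qquad\text{where}\quad\nu=\zeta\,\frac{I_1(2\zeta)}{I_0(2\zeta)}\;}\tag{29}$$

Both ends are sharp at every $\nu$. The upper end is approached as $L\to0$. The lower end is approached at late times in an initially empty cell with constant rates. In that case $\dot\nu\ge0$, because a birth-death process started in its lowest state increases stochastically.

## 6. Expectations for Strange Hadron Production

We first return to the hyperon yields of Ref. [2]. By Eqs. (13) and (22), the Fermi model weight $\gamma_s^k$ must be multiplied by a factor $f_k=F_k/N^k$ satisfying

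$$\prod_{j=0}^{k-1}\left(1-\frac{1/2+j\alpha_\Gamma}{N}\right)_+\le f_k\le1,\qquad\alpha_\Gamma<\frac23 .\tag{30}$$

For $N\ge3$ this gives $f_1\ge5/6$ and $f_2\ge55/108$, whatever the history.

The least favorable row of table 5 in Ref. [2] has 58 singly strange hyperons and 10 cascades for 25 protons, that is, for about 50 nucleons. With Eq. (30) the hyperons still number more than 53. Given the hadronization parameters of Ref. [2], three pairs per cell are thus enough for hyperon dominance. We do not test those parameters against data here.

We next consider small systems. At their lowest multiplicity, Castorina and Satz [7] quote suppression factors 0.76, 0.40 and 0.15 for one, two and three strange quarks. These correspond to $\hat F_2/\nu^2\simeq0.7$ and $\hat F_3/\nu^3\simeq0.3$. By Eq. (29), incomplete equilibration at the same mean can only raise these two numbers, and at most to unity, provided the mean never decreased.

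Conversely, $F_2/\nu^2<I_0I_2/I_1^2$ requires a stage of net annihilation. As $\nu\to0$ this threshold tends to $1/2$, the value proposed in Ref. [9] for rare particles at constant rates. Eq. (29) extends that criterion to all multiplicities and to time-dependent rates.

Finally, the variance measures how high the occupancy must have been. Inverting Eq. (22),

$$\max_t\gamma_s(t)\ \ge\ \sqrt{\frac{1-\omega}{3\omega-1}} .\tag{31}$$

No cross section, quark mass, volume or cooling law enters. Table 1 lists some values.

**Table 1.** Optimal bounds for histories with peak occupancy $\Gamma$.

| $\Gamma$ | 1/2 | 1 | 5/4 | 2 | $\to\infty$ |
|---|---|---|---|---|---|
| upper bound on $d_k$ | 2/7 | 1/2 | 50/91 | 8/13 | 2/3 |
| lower bound on $\omega$ | 5/7 | 1/2 | 41/91 | 5/13 | 1/3 |

The inequality $\mathrm{Var}(n)\ge(1-\alpha_\Gamma)\langle n\rangle$ for the number of $s$ quarks survives three effects present in an experiment, with $\Gamma$ taken over all cells and events:

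1) In a sum over independent cells, means and variances both add.
2) Fluctuations of the size or history between events add a nonnegative term to the average variance.
3) Independent detection of each quark with probability $\epsilon$ changes $\omega$ into $1-\epsilon+\epsilon\omega\ge\omega$.

These effects can weaken the test, but they cannot produce a false signal. The test is one-sided, since oversaturation that arises after the reactions have stopped leaves $P_n$ unchanged.

Exchange of strangeness between cells and Pauli blocking lie outside our assumptions. Pauli blocking lowers the equilibrium value of $\omega$ by about 9% for massless quarks. It would have to be included before a value slightly below $1/2$ is read as oversaturation.

## 7. Conclusions

Within the pair master equation, we have extended the rate equation and the $\gamma_s^k$ rule of Ref. [2] to cells of any size and any history. We have shown that:

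1) the rate equation overestimates the mean by less than half a pair, Eq. (13);
2) each further strange quark sees a pair number reduced by at most $2\Gamma^2/(1+3\Gamma^2)$, Eq. (21);
3) the scaled variance lies between $(1+\Gamma^2)/(1+3\Gamma^2)$ and 1, so that $\omega<1/2$ requires oversaturation and $\omega\le1/3$ is impossible;
4) without net annihilation, the $\Xi$ and $\Omega$ yields at a given mean lie between their canonical and Poisson values, Eq. (29).

Each of these four bounds is sharp. Since the rates are arbitrary, the results also apply to charm pairs whenever the three assumptions of section 1 hold.
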